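# An elementary proof of the Kraft–Stampfli theorem on automorphisms of the affine Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraft and Stampfli proved that every abstract automorphism of $\operatorname{Aut}(\mathbb A^n_{\mathbb C})$ is, on the tame subgroup, inner up to a field automorphism. We give a short proof that uses only textbook algebra. It involves no ind-groups, no theory of algebraic groups, no topology and no outside linearization theorem, and it works over every algebraically closed field.

## 1. Introduction

Let $k$ be an algebraically closed field, let $n\ge1$, and let $G$ be the group of polynomial automorphisms of $k^n$. The *tame* subgroup is generated by the affine automorphisms and the triangular automorphisms
$$\bigl(a_1x_1+p_1(x_2,\dots,x_n),\ a_2x_2+p_2(x_3,\dots,x_n),\ \dots,\ a_nx_n+p_n\bigr),\qquad a_i\in k^*.$$
A field automorphism $\tau$ of $k$ acts on $G$ through the coefficients.

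**Theorem.** *For every group automorphism $\theta$ of $G$ there are $g\in G$ and a field automorphism $\tau$ of $k$ such that*
$$\theta(f)=\tau(g\circ f\circ g^{-1})\qquad\text{for all tame } f\in G.$$

### Previous work

Déserti [D] proved this for $n=2$ over uncountable fields of characteristic zero. Kraft and Stampfli [KS] proved it for all $n$ over $\mathbb C$, and noted that their methods apply to algebraically closed fields of characteristic zero.

Their proof shows that $\theta$ sends certain algebraic subgroups of the ind-group $G$ to algebraic subgroups. It uses Smith theory, Fogarty's theorem on fixed point schemes, the linearization theorems of Białynicki-Birula and of Kraft–Popov, a classification of the additive subgroups normalized by the diagonal torus, and highest weight theory.

Later work goes in other directions.

- Stampfli [St] extended the conclusion to some non-tame automorphisms in dimension three.
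- Kanel-Belov, Yu and Elishev [KYE] determined $\theta$ on all of $G$ when it is an ind-group automorphism. Urech and Zimmermann [UZ] did so when it is a homeomorphism.
- The papers [KRS] and [CRX] characterize affine space by its abstract automorphism group, again by producing algebraic subgroups.

I know of no earlier proof of the theorem that is simpler than the one in [KS].

### What is new

The proof below needs none of the machinery just listed. It rests on two direct arguments.

1. Every subgroup of $G$ abstractly isomorphic to $(\mathbb Z[1/\ell]/\mathbb Z)^n$, where $\ell\neq\operatorname{char}k$ is prime, is conjugate to a diagonal group (Proposition 2). The diagonalizing coordinates are found by divisibility in the polynomial ring.
2. An automorphism that commutes with all its linear conjugates is affine (Lemma 3). This follows by comparing terms of top degree.

The outside facts used are the Nullstellensatz, unique factorization, Krull's intersection theorem, the formal inverse function theorem, and linear independence of characters. The Nullstellensatz is used over $k$, and also in the form that a field finitely generated as a ring is finite. Positive characteristic requires no extra work. I claim no priority for that extension, since I have not seen the related work [U], which is cited in [UZ].

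Several ideas are borrowed, and all are proved here in full. Lemma 1 is the reduction argument in Serre [Se, §1]. Using reflections at a fixed point to find eigenfunctions, and then bounding degrees, is an idea of [KS, §3]. The semilinearity argument in Step 3 is as in [KS, §7]. The passage from the diagonal group through the scalars to $\mathrm{GL}_n$ appears in [UZ]. Diagonal maps commuting with an elementary automorphism, as in Step 4, are used in [BEY].

### Notation

Put $R=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. For $g=(g_1,\dots,g_n)\in G$ and $p\in R$, write $g^*p=p\circ g$.

Fix a prime $\ell\ne\operatorname{char}k$; over $\mathbb C$ one can take $\ell=2$. Let $P\subset G$ be the group of diagonal matrices whose order is a power of $\ell$. Since $k$ contains roots of unity of every order $\ell^r$, distinct monomials are eigenvectors of $P$ with distinct characters.

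## 2. Diagonalizing copies of $P$

**Lemma 1.** *A subgroup $Q\subset G$ isomorphic to $P$ fixes a point of $k^n$.*

*Proof.* Otherwise the Nullstellensatz gives an identity
$$1=\sum_{q\in F}\sum_{i=1}^n h_{q,i}\,(q_i-x_i),\qquad h_{q,i}\in R,$$
with $F\subset Q$ finite. Enlarging $F$, we may assume that it is a finite $\ell$-group.

Let $A\subset k$ be the ring generated by $1/\ell$ and the coefficients of all these $h_{q,i}$ and $q_i$. Its quotient $\kappa$ by a maximal ideal is a finite field of characteristic different from $\ell$. The group $F$ acts on $\kappa^n$ by reduction, and the identity shows that it has no fixed point. So every orbit has size divisible by $\ell$. But $\ell$ does not divide $|\kappa|^n$. ∎

**Proposition 2.** *A subgroup $Q\subset G$ isomorphic to $P$ is conjugate to $P$.*

*Proof.* By Lemma 1, after conjugating by a translation, we may assume that $Q$ fixes $0$.

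Call $y_1,\dots,y_n\in\mathfrak m$ *local coordinates* if their linear parts are linearly independent. By the formal inverse function theorem, each $p\in R$ then has a unique power series expansion $p=\sum_\alpha c_\alpha y^\alpha$. In particular, the $y_i$ are algebraically independent.

Suppose that the $y_i$ are eigenvectors of a subgroup $S\subset Q$, with characters $\chi_i$. Writing $\chi^\alpha=\prod_i\chi_i^{\alpha_i}$, we have
$$s^*p=\sum_\alpha \chi^\alpha(s)\,c_\alpha y^\alpha\qquad(s\in S).\tag{1}$$
Hence the homomorphism $\chi=\operatorname{diag}(\chi_1,\dots,\chi_n)\colon S\to P$ is injective.

**(a) There are local coordinates $f_1,\dots,f_n$ that are eigenvectors of $Q$.**

The group $S=\{q\in Q:q^\ell=1\}\cong(\mathbb Z/\ell)^n$ is finite abelian of order invertible in $k$. So $\mathfrak m$ is spanned by eigenvectors of $S$, and we can choose local coordinates $y_1,\dots,y_n$ among them. The injection $S\to P$ has as image all $\ell^n$ elements of order dividing $\ell$. Thus, for each $i$, some $s_i\in S$ multiplies $y_i$ by a scalar $\zeta\ne1$ and fixes the other $y_j$.

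Since $y_i\in\mathfrak m\setminus\mathfrak m^2$, we can write
$$y_i=f_iw_i,\qquad f_i\text{ irreducible},\quad f_i(0)=0,\quad w_i(0)\neq0.$$
The $f_i$ are again local coordinates.

Let $q\in Q$. As $q$ commutes with $s_i$, the element $s_i$ also multiplies $q^*y_i$ by $\zeta$. By (1), every monomial in the expansion of $q^*y_i$ is then divisible by $y_i$. Truncating this expansion gives $q^*y_i\in(f_i)+\mathfrak m^r$ for every $r$. By Krull's intersection theorem in the Noetherian domain $R/(f_i)$,
$$f_i\ \text{ divides }\ q^*y_i=(q^*f_i)(q^*w_i).$$
The second factor does not vanish at $0$, so $f_i$ divides the first, which is irreducible. Hence $q^*f_i\in k^*f_i$, proving (a).

From now on let $\chi_i$ be the character of $Q$ on $f_i$, and put $f=(f_1,\dots,f_n)$. Then
$$f\circ q=\chi(q)\circ f\qquad(q\in Q).\tag{2}$$
The injection $\chi\colon Q\to P$ is onto, because both groups have exactly $\ell^{rn}$ elements of order dividing $\ell^r$, for every $r$. In particular, the characters $\chi^\alpha$ of $Q$ are pairwise distinct.

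**(b) We have $R=k[f_1,\dots,f_n]$.**

Let $0\neq p\in R$. The $n+1$ polynomials $p,f_1,\dots,f_n$ are algebraically dependent. Dividing a relation by a power of $p$, we get
$$b_0(f)+b_1(f)\,p+\dots+b_r(f)\,p^r=0$$
with polynomials $b_j$ and $b_0\ne0$. So $p$ divides the nonzero polynomial $b_0(f)$. By (2), $q^*p$ divides the nonzero polynomial $b_0(\chi(q)f)$. Therefore
$$\deg q^*p\le\deg b_0\cdot\max_i\deg f_i\qquad\text{for all }q\in Q,$$
and the polynomials $q^*p$ span a finite-dimensional space $W$.

Expand $p=\sum c_\alpha f^\alpha$. The functions $q\mapsto L(q^*p)$, where $L$ is a linear form on $W$, form a finite-dimensional space of functions on $Q$. Take $L$ to be the coefficient of $f^\alpha$. By (1), this space contains $c_\alpha\chi^\alpha$ for every $\alpha$. Distinct characters are linearly independent, so only finitely many $c_\alpha$ are nonzero. This proves (b).

By (b) we have $f\in G$, and (2) gives $fQf^{-1}=P$. ∎

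## 3. Recognizing affine maps

**Lemma 3.** *If $u\in G$ commutes with $aua^{-1}$ for every $a\in\mathrm{GL}_n$, then $u$ is affine.*

*Proof.* Suppose that $u$ has degree $m\ge2$. Let $h\colon k^n\to k^n$ be its homogeneous part of degree $m$, and put $h_a=a\circ h\circ a^{-1}$. The terms of degree $m^2$ in the commutation relation give
$$h\circ h_a=h_a\circ h\qquad\text{for all }a\in \mathrm{GL}_n.$$
Replacing $a$ by $\lambda^{-1}a$, with $\lambda\in k^*$, multiplies $h_a$ by $\lambda^{m-1}$. It therefore multiplies the left side by $\lambda^{m(m-1)}$ and the right side by $\lambda^{m-1}$. These factors differ for some $\lambda$, so both sides are zero. Thus $h\circ a\circ h=0$ for all $a\in\mathrm{GL}_n$.

Choose $v$ with $h(v)\neq0$. Then $v\ne0$, so some $a\in\mathrm{GL}_n$ sends $h(v)$ to $v$. Now $0=h(a(h(v)))=h(v)$, a contradiction. ∎

## 4. Proof of the theorem

Call an automorphism of $G$ *standard* if it has the form $f\mapsto\tau(gfg^{-1})$. The standard automorphisms form a group. So it suffices to compose $\theta$ with standard automorphisms until it fixes every tame element.

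Write $t_v$ for the translation by $v\in k^n$, $T$ for the group of translations, and $Z$ for the group of nonzero scalar matrices.

**Step 1. We may assume that $\theta(Z)=Z$ and $\theta(\mathrm{GL}_n)=\mathrm{GL}_n$.**

By Proposition 2 we may assume that $\theta(P)=P$. If $g\in G$ normalizes $P$, then each $g_i$ is an eigenvector of $P$, hence a scalar multiple of a monomial. Since $g_i=g^*x_i$ is irreducible, this monomial is a variable. So the normalizer of $P$ in $G$ is the group of monomial matrices, whose center is $Z$. Hence $\theta(Z)=Z$.

Comparing homogeneous parts in $g(\lambda x)=\lambda g(x)$ shows that the centralizer of $Z$ in $G$ is $\mathrm{GL}_n$. Hence $\theta(\mathrm{GL}_n)=\mathrm{GL}_n$.

**Step 2. Then $\theta(T)=T$.**

The group $\theta(T)$ is abelian and is normalized by $\theta(\mathrm{GL}_n)=\mathrm{GL}_n$. By Lemma 3 it consists of affine maps.

Fix $z=\lambda\,\mathrm{id}\in Z$ with $\lambda\ne1$. Every translation has the form $t_{(\lambda-1)v}=zt_vz^{-1}t_v^{-1}$. Its image under $\theta$ is the commutator of a scalar matrix and an affine map, and so is a translation. Thus $\theta(T)\subset T$. The same argument for $\theta^{-1}$ gives equality.

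**Step 3. We may assume that $\theta$ fixes every affine automorphism.**

Define bijections $\varphi$ of $k^n$ and $\tau$ of $k$ by
$$\theta(t_v)=t_{\varphi(v)},\qquad\theta(\lambda\,\mathrm{id})=\tau(\lambda)\,\mathrm{id}\quad(\lambda\neq0),\qquad\tau(0)=0.$$
Then $\varphi$ is additive and $\tau$ is multiplicative. Applying $\theta$ to the relation $at_va^{-1}=t_{av}$, with $a$ scalar, gives $\varphi(\lambda v)=\tau(\lambda)\varphi(v)$. Hence $\tau$ is additive too, so it is a field automorphism. Moreover $\varphi(v)=\tau(bv)$ for some $b\in\mathrm{GL}_n$, where $\tau$ acts on $k^n$ coordinatewise.

Thus $\theta$ agrees on $T$ with the standard automorphism $f\mapsto\tau(bfb^{-1})$, which preserves $\mathrm{GL}_n$. Composing with its inverse, we may assume that $\theta$ fixes $T$ pointwise. For $a\in\mathrm{GL}_n$, applying $\theta$ to $at_va^{-1}=t_{av}$ now gives $\theta(a)v=av$ for all $v$. So $\theta(a)=a$.

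**Step 4. Then $\theta$ fixes every tame automorphism.**

For $p\in k[x_2,\dots,x_n]$ put $e_p=(x_1+p,x_2,\dots,x_n)$. A triangular automorphism is a product of a diagonal matrix and conjugates of such maps by permutation matrices. So it suffices to prove that $\theta(e_p)=e_p$.

We use induction on $m=\deg p$. If $p$ is constant, then $e_p$ is a translation. Let $m\ge1$. Since $e_{p+p'}=e_pe_{p'}$, we may assume that $p$ is homogeneous. For $v\in k^n$ we have
$$e_p\,t_v\,e_p^{-1}=t_v\,e_{p(x+v)-p(x)},$$
and $\theta$ fixes the right side by induction. Therefore $c=e_p^{-1}\theta(e_p)$ commutes with every $t_v$. This means that $c(v)=v+c(0)$ for all $v$.

Choose $\lambda\in k^*$ with $\lambda^m\ne1$. The matrix $d=\operatorname{diag}(\lambda^m,\lambda,\dots,\lambda)$ commutes with $e_p$ and is fixed by $\theta$, so it commutes with $c$. Hence $d$ fixes the vector $c(0)$. As $1$ is not an eigenvalue of $d$, we get $c(0)=0$. So $c=\mathrm{id}$ and $\theta(e_p)=e_p$. This proves the theorem. ∎
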